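\documentclass[a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hT}{\widehat T}

\begin{document}

\title[Universal torsors over del Pezzo surfaces]
{A short proof of the embedding theorem for universal torsors
over del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

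\begin{abstract}
We give a short proof that the universal torsor over a del Pezzo surface of
degree at most five embeds in the cone over the associated flag variety, with
the $(-1)$-curves as weight hyperplane sections. The variety of all
equivariant maps from the torsor to the cone has one explicit chart for each
$(-1)$-curve. These charts have a common point, and every common point is an
embedding. The proof needs no induction on the degree and applies to every
surface of degree one.
\end{abstract}

\maketitle

Let $\KK$ be an algebraically closed field of characteristic zero. Consider a
simple simply connected group $G$ over $\KK$ whose root system $\Delta$ has
type $A_4$, $D_5$, $E_6$, $E_7$ or $E_8$. We write $r$ for its rank, $\fg$ for
its Lie algebra, $Z(G)$ for its center, $T$ for a maximal torus and $W$ for the
Weyl group. Let $\alpha$ be a simple root whose removal leaves a diagram of
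type $A_2+A_1$, $A_4$, $D_5$, $E_6$ or $E_7$ respectively, and let $\pi_\alpha$
be the corresponding fundamental weight.

The irreducible module $V=V(\pi_\alpha)$ has dimension $10$, $16$, $27$, $56$
or $248$. Its nonzero weights have multiplicity one and form a single
$W$-orbit. The zero weight occurs only for $r=8$, when $V=\fg$. Let
$G/P\subset\PP(V)$ be the orbit of the highest weight line and $C\subset V$ the
closed affine cone over it. The cone is preserved by the torus
$\hT\subset GL(V)$ generated by $T$ and the scalars.

Let $X$ be a del Pezzo surface of degree $9-r$. Thus $X$ is the blow up of
$\PP^2$ at points $p_1,\dots,p_r$, and its anticanonical class $-K$ is ample.
The $(-1)$-curves on $X$ will be called \emph{lines}.

\begin{definition}
Let $f:\cT\to X$ be a torsor under a torus $S$ with character lattice $\Xi(S)$.
For $\chi\in\Xi(S)$ the functions of weight $\chi$ on $\cT$ form an invertible
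sheaf on $X$. We call $\cT$ \emph{universal} when the resulting homomorphism
$\Xi(S)\to\Pic X$ is bijective.
\end{definition}

This homomorphism determines the torsor up to isomorphism. In
Section~\ref{weights} we identify $\Xi(\hT)$ with $\Pic X$, and $f:\cT\to X$
will denote the corresponding universal $\hT$-torsor. For Mumford stability
with respect to $T$ and $\cO(1)$ we use the form given by the numerical
criterion \cite[Theorem 9.2]{Do}.

\begin{definition}
A point $\langle x\rangle\in\PP(V)$ is \emph{stable} if $0$ is an interior
point of the convex hull of the $T$-weights of the nonzero components of $x$.
We write $(G/P)^s$ for the set of stable points of $G/P$, and $(G/P)^{sf}$ for
the set of stable points of $G/P$ whose stabilizer in $T$ is $Z(G)$.
\end{definition}

We shall prove the following statement. It is the main theorem of Zhgoon's
paper \cite{Zh}, without the assumption made there that a surface of degree one
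is general.

\begin{theorem}\label{main}
For every del Pezzo surface $X$ of degree $9-r\leqslant5$ there is a
$\hT$-equivariant locally closed embedding of the universal torsor $\cT$ in the
affine cone over $(G/P)^{sf}$ with the following property. For each nonzero
weight $\omega$ of $V$, the coordinate hyperplane of weight $\omega$ cuts out on
$\cT$ the divisor $f^{-1}(E_\omega)$, where $E_\omega\subset X$ is a line. The
map $\omega\mapsto E_\omega$ is a bijection between the nonzero weights and the
lines.
\end{theorem}

\begin{remark}
The statement goes back to a conjecture of Batyrev (see \cite{BP,SS1}). Degree
$5$ is due to Skorobogatov \cite{Sk}. Popov \cite{Po} settled degree $4$, and
Derenthal \cite{De} degrees $3$ and $2$, by computing with equations. Serganova
and Skorobogatov \cite{SS1} found an inductive proof for degrees $4$, $3$, $2$.
It was extended to general surfaces of degree $1$ in \cite{Zh}, and to all of
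them in \cite{SS3}. So only the proof is new here.

Several of its ingredients come from these papers. The grading of $V$ and the
use of the exponential map near a blown up point are from \cite{SS1}. The
correction term needed for $E_8$, the Campbell--Hausdorff calculation in
Lemma~\ref{local} and the geometric reason for which this term exists are
adapted from \cite[Theorem 2.1 and \S4]{SS3}. For $r\leqslant7$ the family of
all embeddings was parametrized in \cite[Lemma 2.2]{SS2}, as a consequence of
the theorem. Proposition~\ref{chart} is a version of that parametrization which
includes degenerate maps and is proved directly. Our stability argument is a
variant of \cite[Proposition 2.4]{SS1}. The new step is to use the
parametrizations for all lines together (Proposition~\ref{common}). No result
of the papers named in this remark is assumed below.
\end{remark}

Here is the plan. The inductive proofs contract one line, identify a quotient
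of an open part of $G/P$ with a blow up, and take the proper transform of a
translate of the torsor already constructed. They must then show that certain
quadratic, cubic and quartic forms do not vanish identically on this translate.
It is for the quartic that \cite[\S4]{Zh} needs a general surface.

We consider instead the variety $Z$ of \emph{all} equivariant maps $\cT\to C$,
allowing coordinates to vanish identically. For a line $E$ let $Z_E\subset Z$
be the open set where the coordinate corresponding to $E$ is nonzero. A local
calculation (Section~\ref{weights}) shows that $Z_E\cong\KK^\times\times Q$ for
a certain cone $Q$, on which the coordinates corresponding to the lines disjoint
from $E$ are generically nonzero. Hence an irreducible component of $Z$ which
meets $Z_E$ also meets $Z_F$ for every line $F$ disjoint from $E$. Passing from
line to line, we see that it meets all the charts, and we obtain a map none of
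whose coordinates of nonzero weight vanishes identically (Section~\ref{maps}).
Any such map is an embedding of the required kind (Section~\ref{embedding}).

\medskip
{\bf Further notation.} We use the following classical facts
\cite[Chapter IV]{Ma}. The group $\Pic X$ has a basis $H,E_1,\dots,E_r$, where
$H$ comes from $\PP^2$ and $E_i$ lies over $p_i$. The lines correspond
bijectively to the classes $E$ with $E^2=E\cdot K=-1$; for instance, we have the
lines $E_{ij}=H-E_i-E_j$. The classes $\gamma$ with $\gamma^2=-2$ and
$\gamma\cdot K=0$ form a root system for the negative of the intersection form.
We identify it with $\Delta$ so that the simple roots are
$$E_1+E_2+E_3-H,\quad E_2-E_1,\quad\dots,\quad E_r-E_{r-1}=\alpha.$$
The group $W$ acts on $\Pic X$, preserves $K$ and the intersection form, and is
transitive on the lines. This also holds in degree $6$, for the root system
$A_2+A_1$. Contracting a line gives a del Pezzo surface whose degree is greater
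by one, and on a del Pezzo surface $h^0(-K)=K^2+1$.

\section{The weights of $V$ and the open cell attached to a line}
\label{weights}

For $D\in\Pic X$ let $\overline D\in\Xi(T)$ be its orthogonal projection to
$K^\perp\otimes\mathbb Q$. Pairing with the simple roots gives
$\overline E_r=\pi_\alpha$. Hence $E\mapsto\overline E$ is a bijection from the
lines to the nonzero weights of $V$.

The map $D\mapsto(\overline D,-K\cdot D)$ embeds $\Pic X$ in
$\Xi(T\times\KK^\times)$. It takes the lines, together with $-K$ if $r=8$, onto
the weights of $T\times\KK^\times$ in $V$. These classes generate $\Pic X$, and
these weights generate $\Xi(\hT)$. So we may identify $\Xi(\hT)$ with $\Pic X$
and write the weight decomposition as
$$V=\bigoplus_D V[D],\qquad \fg_\gamma V[D]\subset V[D+\gamma],$$
where $D$ runs over the lines and, if $r=8$, the class $-K$.

\begin{lemma}\label{chain}
Any two lines are joined by a sequence of lines in which consecutive members
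are disjoint.
\end{lemma}

\begin{proof}
A simple reflection $\rho$ takes $E_r$ to $E_r$ or $E_{r-1}$. So for each
$w\in W$ the lines $wE_r$ and $w\rho E_r$ are equal or disjoint. The simple
reflections generate $W$, which is transitive on the lines.
\end{proof}

Now fix a line $E$ and a nonzero vector $v\in V[E]$. Put
$$V_i=\bigoplus_{D\cdot E=i-1}V[D],\qquad
\fn_j=\bigoplus_{\gamma\cdot E=j}\fg_\gamma\quad(j\geqslant1),\qquad
\fn=\bigoplus_{j\geqslant1}\fn_j .$$
Then $V=\bigoplus_{i\geqslant0}V_i$, $V_0=\KK v$ and $\fn_jV_i\subset V_{i+j}$.
The $V_i$-component of a vector $x$ is written $x_i$. The algebra $\fn$ is the
nilradical of the parabolic subalgebra opposite to the stabilizer of $\KK v$. In
particular the map $u\mapsto uv$ is injective on $\fn$.

\begin{lemma}\label{cell}\leavevmode
\begin{itemize}
\item[(i)] The roots of $\fn_1$ are the classes $F-E$, where $F$ is a line
disjoint from $E$.
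\item[(ii)] We have $\fn=\fn_1\oplus\fn_2$, so $\fn_2$ is central in $\fn$. If
$r\leqslant7$, then $\fn_2=0$. If $r=8$, then $\fn_2$ is spanned by a root
vector $e$ for the root $-K-E$, and
$$V_i=0\ \text{ for }i>4,\qquad e^2v\neq0,\qquad
ez^2v=0\ \text{ for }z\in\fn_1 .$$
\item[(iii)] The map $u\mapsto\exp(u)v$ is an isomorphism of $\fn$ onto
$\{x\in C: x_0=v\}$. The components of $u=u_1+u_2$ are recovered from
\begin{equation}\label{inverse}
u_1v=x_1,\qquad u_2v=x_2-\tfrac12u_1^2v .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be a root with $\gamma\cdot E=j\geqslant1$. The class $D=E+\gamma$
has $-K\cdot D=1$ and $D^2=2j-3$. If $j=1$, it is a line disjoint from $E$.
Conversely, $F-E$ is a root of $\fn_1$ for each such line $F$. If $j\geqslant2$,
the Hodge index inequality $D^2K^2\leqslant(D\cdot K)^2=1$ must be an equality.
This forces $j=2$, $r=8$ and $D=-K$.

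For $r=8$ the class $-K-E=-\overline E$ is indeed a root, and $v,e$ are opposite
root vectors of $V=\fg$. Hence $e^2v\neq0$. For $i\geqslant3$ we have
$V_i=\fn_{i-2}$, which vanishes if $i>4$. The element $ev=[e,v]$ is proportional
to the coroot of $\overline E$, so it acts on $\fn_1$ by a scalar. Therefore
$ez^2v=z^2ev=[z,[z,[e,v]]]=0$.

For (iii), choose a Borel subgroup containing $T$ for which $v$ is a highest
weight vector, and decompose $G/P$ into the Bruhat cells of the opposite Borel
subgroup. The open cell is $\exp(\fn)\langle v\rangle$. The others are orbits of
other weight lines, so they lie in the hyperplane $x_0=0$. Thus our map is
surjective. Expanding the exponential gives \eqref{inverse}, which provides a
regular inverse.
\end{proof}

The next lemma contains the only calculation that we need. Let $\cO$ be the
local ring of a smooth point $p$ of a surface and $\fm$ its maximal ideal. We
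agree that $\fm^n=\cO$ for $n\leqslant0$, and put
$$\cF=\bigoplus_{i\geqslant0}V_i\otimes\fm^{i-1}\subset V\otimes\cO .$$

\begin{lemma}\label{local}
Let $y\in\fn_1\otimes\cO$, $c\in\fn_2\otimes\cO$ and $z=y(p)\in\fn_1$. Then
$\exp(y+c)v\in\cF$ if and only if
\begin{equation}\label{conditions}
z^2v=0\qquad\text{and}\qquad c\equiv\tfrac12[y,z]\pmod{\fm^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi=c-\frac12[y,z]$. As $\fn_2$ is central in $\fn$, the
Campbell--Hausdorff formula reads
$$\exp(y+c)=\exp(y-z)\exp(z+\varphi).$$
The operator $y-z$ lies in $\fn_1\otimes\fm$, so it preserves $\cF$, and so do
$\exp(\pm(y-z))$. We therefore have to decide when $x=\exp(z+\varphi)v$ lies in
$\cF$. For $r\leqslant7$ we have $\varphi=0$, and the constant vector
$x=v+zv+\frac12z^2v+\cdots$ lies in $\cF$ exactly when $z^2v=0$.

Let $r=8$, and write $\varphi=he$ with $h\in\cO$. If $x\in\cF$, then
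$$0=x_2(p)=\tfrac12z^2v+h(p)\,ev .$$
Applying $e$ and using Lemma~\ref{cell}(ii), we get $h(p)=0$, and hence
$z^2v=0$. On the other hand, whenever $z^2v=0$ we have
$$x=\exp(he)(v+zv)=v+zv+h\,ev+h\,ezv+\tfrac12h^2\,e^2v,$$
with terms of degrees $0,1,2,3,4$. The last term lies in $\cF$ if and only if
$h^2\in\fm^3$, that is, $h\in\fm^2$. In that case the other terms lie in $\cF$
as well.
\end{proof}

\section{The variety of equivariant maps from the torsor to the cone}
\label{maps}

The regular functions of weight $D$ on $\cT$ form the space $H^0(X,D)$. So the
$\hT$-equivariant morphisms $s:\cT\to V$ form the finite dimensional vector
space
$$M=\bigoplus_DV[D]\otimes H^0(X,D).$$
(These are the sections of a vector bundle studied in \cite{FM,Le}.) For a line
$E$ both $V[E]$ and $H^0(X,E)$ are one dimensional. Thus the component $s_E$ of
$s$ either is zero or has divisor $f^{-1}(E)$. Put
$$Z=\{s\in M: s(\cT)\subset C\},\qquad Z_E=\{s\in Z: s_E\neq0\}.$$
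The set $Z$ is closed in $M$ and stable under scalars, and $Z_E$ is open in $Z$.
All such sets are taken with their reduced structure.

Fix a line $E$ and keep the notation of Section~\ref{weights}. Choose a root
vector in each $\fg_{F-E}\subset\fn_1$, and let $z_F$ be the corresponding
coordinates of $z\in\fn_1$. Consider the cone
$$Q=\{z\in\fn_1: z^2v=0\}.$$

\begin{proposition}\label{chart}
There is an isomorphism $Z_E\cong\KK^\times\times Q$ under which, for each line
$F$ disjoint from $E$, the condition $s_F\neq0$ becomes $z_F\neq0$.
\end{proposition}

\begin{proof}
Let $\sigma:X\to X'$ contract $E$ to a point $p$, and let $\cO=\cO_{X',p}$.

{\bf Step 1.} We describe $M$ in terms of $X'$. Choose divisors on $X'$ whose
supports avoid $p$ and whose classes form a basis of $\Pic X'$. Their pull-backs
and $E$ give a basis of $\Pic X$. Represent every class on $X'$ or $X$ by the
corresponding combination of these divisors. Then all spaces of sections become
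subspaces of $\KK(X)$, compatibly with multiplication, and
$\cT\cong\Spec_X\bigoplus_{D\in\Pic X}\cO_X(D)$ acquires a rational section.
Restriction to this section is the inclusion $M\subset V\otimes\KK(X)$. Since
$C$ is closed and $\hT$-stable, $s\in M$ lies in $Z$ exactly when the rational
map $X\dashrightarrow V$ so obtained takes values in $C$.

Write each class on $X$ as $D=\sigma^*D'-(D\cdot E)E$. We have
$H^0(X',D')\subset\cO$. A rational function which is regular on a punctured
neighbourhood of $p$ lies in $\cO$, and its order along $E$ is its order at $p$.
Hence
\begin{equation}\label{sections}
H^0(X,D)=H^0(X',D')\cap\fm^{D\cdot E}.
\end{equation}
It follows that
$$M=M'\cap\cF,\qquad\text{where}\quad M'=\bigoplus_DV[D]\otimes H^0(X',D').$$
As $E'=0$, the component $s_E$ is a constant multiple of $v$. So
$Z_E\cong\KK^\times\times Z^1$, where $Z^1=\{s\in Z: s_E=v\}$.

{\bf Step 2.} We pass to exponential coordinates. Put
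$$N=\bigoplus_{\gamma\cdot E>0}\fg_\gamma\otimes H^0(X',\gamma')
\subset\fn\otimes\cO.$$
Since $NM'\subset M'$, for $u\in N$ the element $\exp(u)v$ lies in $M'$. It has
$V_0$-component $v$ and takes values in $C$.

Conversely, let $s\in M'$ have these two properties. By Lemma~\ref{cell}(iii),
$s=\exp(u)v$ for a unique $u\in\fn\otimes\KK(X)$. Because $(E+\gamma)'=\gamma'$,
an element $a\in\fn\otimes\KK(X)$ lies in $N$ as soon as $av\in M'$. Thus
\eqref{inverse} shows first that $u_1\in N$ and then that $u_2\in N$. It also
shows that $u$ depends regularly on $s$. We conclude that
$$Z^1\cong\{u\in N:\exp(u)v\in\cF\}.$$
By Lemma~\ref{local}, this is the set of $u=y+c\in N$ satisfying
\eqref{conditions}.

{\bf Step 3.} We show that $u\mapsto z=y(p)$ is an isomorphism of this set onto
$Q$. For a root $\gamma=F-E$ of $\fn_1$, the class $\gamma'$ is that of the line
$\sigma(F)$, which does not pass through $p$. So $H^0(X',\gamma')$ is spanned by
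one function, and this function is nonzero at $p$. Hence $y\mapsto z$ is a
linear isomorphism of the $\fn_1$-part of $N$ onto $\fn_1$. Since the
$V_1$-component of $s$ is $yv$, we also see that $s_F\neq0$ if and only if
$z_F\neq0$. For $r\leqslant7$ this completes the proof.

For $r=8$ there is one more root, $\gamma=-K-E$, with $\gamma'=-K_{X'}$. The map
$$H^0(X',-K_{X'})\longrightarrow\cO/\fm^2$$
goes between spaces of dimension $3$. By \eqref{sections} its kernel is
$H^0(X,\gamma)$. This is zero, because $\gamma\neq0$, $\gamma\cdot K=0$ and $-K$
is ample. So the map is bijective. For each $z$ the congruence in
\eqref{conditions} therefore has exactly one solution $c$ in the $\fn_2$-part of
$N$, and this solution is a quadratic function of $z$.
\end{proof}

\begin{proposition}\label{common}
There exists $s\in Z$ such that $s_E\neq0$ for every line $E$.
\end{proposition}

\begin{proof}
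Fix a line $E$. We claim that no coordinate $z_F$ vanishes identically on an
irreducible component $Q_0$ of $Q$. The class $2F-E$ has square $-5$, so it is
not a weight of $V$, and $Q$ contains the root space $\fg_{F-E}$. Hence
$Q_0\neq\{0\}$, and at least one coordinate is nonzero on $Q_0$. Let $L\supset T$
be the Levi subgroup whose roots are those orthogonal to $E$. It preserves
$\KK v$ and $\fn_1$, hence $Q$. Being connected, it preserves $Q_0$. The Weyl
group of $L$ is that of the surface $X'$ obtained by contracting $E$. It is
transitive on the lines of $X'$, that is, on the lines $F$ disjoint from $E$. So
the normalizer of $T$ in $L$ permutes the coordinates $z_F$ transitively up to
scalars, and the claim follows.

By Proposition~\ref{chart} the sets $Z_E$ are nonempty. Choose an irreducible
component $Y$ of $Z$ which meets one of them. Whenever $Y$ meets $Z_E$, the
intersection is an irreducible component of $Z_E$, so it has the form
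$\KK^\times\times Q_0$. By the claim, $Y$ then meets $Z_F$ for every line $F$
disjoint from $E$. By Lemma~\ref{chain}, $Y$ meets $Z_F$ for every line $F$. The
finitely many nonempty open subsets $Y\cap Z_F$ of the irreducible variety $Y$
have a common point.
\end{proof}

\section{The embedding of the torsor and the stability of its image}
\label{embedding}

It remains to see that the map just found has the required properties. The cone
$C$ plays no role in this.

\begin{proposition}\label{immersion}
Let $s\in M$ be such that $s_E\neq0$ for every line $E$. Then $s:\cT\to V$ is a
locally closed embedding. Every $x\in s(\cT)$ is nonzero, the point
$\langle x\rangle$ is stable, and its stabilizer in $T$ is $Z(G)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} The map $s$ is an embedding. The blow up of $\PP^2$ at $p_i$ is
the closure in $\PP^2\times\PP^1$ of the graph of the projection from $p_i$, and
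$X$ is the fiber product of these blow ups over $\PP^2$. So the linear systems
$|H|,|H-E_1|,\dots,|H-E_r|$ define a closed embedding
$X\hookrightarrow\PP^2\times(\PP^1)^r$.

Each of these systems has a basis consisting of sums of lines. For $|H|$ take
$E_{ij}+E_i+E_j$ with $1\leqslant i<j\leqslant3$, and for $|H-E_i|$ take
$E_{ij}+E_j$ for two indices $j\neq i$. The corresponding monomials in the
coordinates of $V$ define a morphism $m:V\to\KK^3\times(\KK^2)^r$. By the
hypothesis on $s$, they pull back to bases of $H^0(X,H)$ and $H^0(X,H-E_i)$.
With $A=(\KK^3\setminus0)\times(\KK^2\setminus0)^r$ we get a commutative square
$$
\xymatrix{
\cT\ar[r]^{m\circ s}\ar[d]_{f} & A\ar[d]\\
X\ar@{^{(}->}[r] & \PP^2\times(\PP^1)^r .
}
$$
The classes $H,H-E_1,\dots,H-E_r$ form a basis of $\Pic X$, and so identify
$\hT$ with $(\KK^\times)^{r+1}$. Both vertical arrows are torsors under this
torus, and $m\circ s$ is equivariant. Hence the square is Cartesian and
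$m\circ s$ is a closed embedding. Since $m$ is separated, $s$ is a closed
embedding of $\cT$ in the open set $m^{-1}(A)\subset V\setminus0$.

{\bf Step 2.} The stabilizer is $Z(G)$. Suppose that $t\in T$ multiplies
$x\in s(\cT)$ by a scalar $a$. Then $a^{-1}t\in\hT$ fixes $x$. As $s$ is
injective and $\hT$ acts freely on $\cT$, the element $t$ acts on all of $V$ as
the scalar $a$. The elements of $G$ which act on $V$ by scalars are exactly the
central ones.

{\bf Step 3.} The point $\langle x\rangle$ is stable. Let $x=s(\xi)$, and let
$\Pi$ be the convex hull of the weights of the nonzero components of $x$. It
contains $\overline E$ for each line $E$ not passing through $f(\xi)$. Put
$D=H-E_1$. For $w\in W$ the class $wD$ contains the two curves
$$wE_{12}+wE_2\qquad\text{and}\qquad wE_{13}+wE_3 .$$
They have no common component and $D^2=0$, so they are disjoint. One of them
therefore misses $f(\xi)$, which gives $\frac12w\overline D\in\Pi$. Since
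$\overline D\neq0$ and the reflection representation of $W$ is irreducible, the
vectors $w\overline D$, $w\in W$, span $\Xi(T)\otimes\mathbb R$ and have sum
zero. So $0$ is an interior point of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s$ as in Proposition~\ref{common}. Its image lies in $C$. By
Proposition~\ref{immersion} it is an equivariant locally closed embedding in the
cone over $(G/P)^{sf}$. The nonzero weights of $V$ correspond bijectively to the
lines by $\omega=\overline E$. The coordinate of weight $\overline E$ restricts
to $s_E$, whose divisor is $f^{-1}(E)$.
\end{proof}

We also obtain the formulation in terms of the torus quotient.

\begin{corollary}
Let $\tau:(G/P)^s\to T\backslash(G/P)^s$ be the geometric quotient. The map $s$
induces a closed embedding $\imath:X\to T\backslash(G/P)^s$, and
$\tau^{-1}(\imath(X))$ is the image of $s(\cT)$ in $\PP(V)$. Two lines are
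disjoint if and only if their weights differ by a root.
\end{corollary}

\begin{proof}
The map $m$ descends to a morphism from an open neighbourhood of $\imath(X)$ to
$\PP^2\times(\PP^1)^r$, and its composition with $\imath$ is a closed embedding.
So $\imath$ is an embedding, and it is closed because $X$ is complete. The
second assertion holds because the fibers of $\tau$ are orbits. Finally, for
lines $E,F$ we have $\overline E-\overline F=E-F$ and $(E-F)^2=-2-2E\cdot F$.
\end{proof}

\begin{remark}
For $E_8$ the paper \cite[\S\S3--4]{Zh} also uses a shifted linearization, for
which the one-parameter subgroup defined by $\pi_\alpha$ has weights $3-2i$ on
the spaces $V_i$. This amounts to moving the origin to $\frac14\pi_\alpha$. Our
torsor is stable for it too. Indeed, the average of the points
$\frac12w\overline D\in\Pi$ over the stabilizer of $\pi_\alpha$ in $W$ is
$\frac12\pi_\alpha$. Hence $\varepsilon\pi_\alpha$ is an interior point of $\Pi$
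for all $0\leqslant\varepsilon<\frac12$.
\end{remark}

\end{document}
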